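\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,float}
\usepackage[shortlabels]{enumitem}
\usepackage[noend]{algpseudocode}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Procedure}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{observation}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\sh}{\operatorname{sh}}

\title{The number of shifts to an avoidable path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An induced path is avoidable if every induced path obtained by prolonging it by one vertex at each end lies on an induced cycle. In 2020, Gurvich, Krnc, Milani\v{c}, and Vyalyi proved that every induced path can be shifted to an avoidable one, and asked how many shifts are needed. We strengthen their theorem by showing that $2^{O(\sqrt n)}$ shifts suffice in every $n$-vertex graph, whereas their algorithm can use $2^{\Omega(n)}$. More precisely, if the moving path never leaves more than $f$ vertices undominated, then $2^{O(\sqrt f)}$ shifts suffice, and we construct graphs in which $2^{\Omega(\sqrt f)}$ are necessary. For $k$-vertex paths in graphs with no induced $(k+2)$-pan, fewer than $n$ shifts lead to a path that is even strongly avoidable. In general graphs, strongly avoidable paths need not exist.

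\smallskip
{\bf MSC codes (2020):} 05C38 (primary), 05C85 (secondary)
\end{abstract}

\section{Introduction}

Graphs in this paper are finite, simple, and undirected. Throughout, $n$ is the order of the host graph $G$ and $k$ is the number of vertices of the induced path being moved. Paths are written as sequences of vertices, and a path is identified with its reverse.

\subsection{Shifts and free vertices}

Let $P$ be an induced path in $G$. A vertex is \emph{free} for $P$ if it lies outside the closed neighborhood $N[P]$, and $F(P)$ denotes the set of free vertices. An \emph{option} of $P$ is a vertex outside $P$ whose only neighbor on $P$ is an endpoint.

\begin{defn}[Avoidable and strongly avoidable path]
An \emph{extension} of $P$ is an induced path $xPy$. A component of $G-N[P]$ \emph{closes} this extension if it contains a neighbor of $x$ and a neighbor of $y$. The path $P$ is:
\begin{itemize}
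\item \emph{avoidable} if each extension is closed by some component or, equivalently, lies on an induced cycle;
\item \emph{strongly avoidable} if it has no extension, or a single component closes all its extensions.
\end{itemize}
\end{defn}

\begin{defn}[Shift]
The \emph{shift of $P$ towards} an option $x$ is obtained by adding $x$ to $P$ and deleting the opposite endpoint. We say that $P$ \emph{can be shifted} to $Q$ if some sequence of shifts, possibly empty, leads from $P$ to $Q$.
\end{defn}

Let $\sh(G,P)$ be the least number of shifts leading from $P$ to an avoidable path. Let $f(G,P)$ be the maximum of $|F(Q)|$ over all paths $Q$ to which $P$ can be shifted. Clearly $f(G,P)\le n-k$.

\subsection{Main results}

The principal case of the main theorem of Gurvich et al.~\cite{GKMV} states that $\sh(G,P)$ is finite. We determine its worst-case growth in terms of $f(G,P)$, up to the constant in the exponent.

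\begin{thm}\label{thm:main}
Every induced path $P$ in a graph $G$ can be shifted to an avoidable one by fewer than $e^{\pi\sqrt{2f(G,P)/3}}$ shifts. Moreover, the maximum of $\sh(G,P)$ over all pairs with $f(G,P)\le f$ is $2^{\Theta(\sqrt f)}$.
\end{thm}

The lower and upper bounds are Theorems~\ref{thm:lower} and~\ref{thm:upper}. The proof of the latter is algorithmic and gives the following.

\begin{cor}\label{cor:main}
Every induced path in an $n$-vertex graph can be shifted to an avoidable one by $2^{O(\sqrt n)}$ shifts, each computable in polynomial time.
\end{cor}

It is asked in~\cite{GKMV} whether the algorithm given there runs in polynomial time. We show that it can make $2^{\Omega(n)}$ shifts (Theorem~\ref{thm:procedure}). It is also asked whether $\sh(G,P)$ is bounded by a polynomial in $n$. We do not settle this question in general, as the graphs in our lower bound are very large. We do prove a linear bound for graphs with no induced $(k+2)$-pan, which for $k\ge2$ include all claw-free graphs (Theorem~\ref{thm:pan}).

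\subsection{Related work}

The existence of avoidable paths was established for $k=1$ by Ohtsuki et al.~\cite{OCF}, for $k=2$ by Beisegel et al.~\cite{BCGMS}, who conjectured the general statement, and for all $k$ by Bonamy et al.~\cite{BDHT}. Graphs without long induced cycles were treated earlier by Chv\'atal et al.~\cite{CRS}, and another proof of the general case appears in~\cite{beyond}. Papadopoulos and Zisis~\cite{PZ} gave a fast test for avoidability and observed that a shortest sequence of shifts can be found in polynomial time when $k$ is fixed. We know of no earlier general bound on $\sh(G,P)$ other than the number of induced $k$-vertex paths, which can be exponential in $n$.

Our upper bounds use two known ideas. Enlarging a connected set by moving the path away from it is the key step of~\cite{BDHT}, whose induction follows~\cite{CRS}, and of~\cite{GKMV}. Comparing lists of component sizes lexicographically is a standard device for finding non-separating subgraphs. It was recently applied in~\cite{NNI} to the existence of avoidable subgraphs that need not be induced.

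\subsection{Preliminary definitions and notation}

A vertex is \emph{visible} from an induced path $Q$ if it is free for $Q$ or an option of $Q$. For $k\ge2$, a vertex outside $Q$ is visible exactly when one of the two $(k-1)$-vertex subpaths of $Q$ contains none of its neighbors. In particular, a vertex is not visible if it is adjacent to an internal vertex of $Q$, or to two vertices of $Q$. A component is \emph{nontrivial} if it has an edge. The \emph{$\ell$-pan} is a cycle of length $\ell$ with one pendant vertex attached.

\subsection{Structure of the paper}

We begin with the negative results. Section~\ref{sec:procedure} concerns the algorithm of~\cite{GKMV}, and Section~\ref{sec:lower} contains the lower bound of Theorem~\ref{thm:main}. The upper bound is proved in Section~\ref{sec:upper}. Section~\ref{sec:pan} deals with pan-free graphs and strong avoidability. These four sections are independent of each other. Section~\ref{sec:open} lists open problems.

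\section{The recursive procedure}\label{sec:procedure}

For $k=1$, the algorithm of~\cite{GKMV} chooses an extension of the given vertex and passes it to the procedure \textsc{RefinedShifting}. Given a graph $H$ and an induced path $v\,v'\,u$, this procedure outputs $v$ and performs two steps.
\begin{enumerate}
\item If $v$ has an extension $xvy$ in $H-N[u]$, it calls itself on $H-N[u]$ and $xvy$.
\item Let $q$ be the last vertex output so far. If $q$ has an extension $xqy$ in $H$ such that $u$ is adjacent to $y$ but not to $x$, it contracts $uy$ to a vertex $u'$ and calls itself on the resulting graph and $xqu'$.
\end{enumerate}
The choice of extensions is left open, and we consider the worst case.

\begin{thm}\label{thm:procedure}
For every $m\ge1$, there is a graph of order $6m+4$ on which some run of this algorithm makes at least $2^m$ shifts before it first reaches an avoidable vertex.
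\end{thm}

\begin{proof}
Take a clique $\{s_i,q_i,r_i: 0\le i\le m\}$. For $0\le i\le m$, add a vertex $u_i$ adjacent to $s_i$. For $1\le i\le m$, add a vertex $a_i$ adjacent to $u_i,q_{i-1}$ and a vertex $b_i$ adjacent to $u_i,r_{i-1}$. Of the clique vertices only $q_m$ and $r_m$ are avoidable. Indeed, any other has an extension formed by $q_m$ and a vertex outside the clique, and no component closes it.

\medskip\noindent\textbf{Claim.}
Let $H$ be an induced subgraph that contains all vertices of index at most $i$, except possibly one of $q_i,r_i$, and no $a_j$ or $b_j$ with $j>i$. Let $w\in\{q_i,r_i\}\cap V(H)$. Then, for some $x$, the procedure has a run on $H$ and $xs_iu_i$ that outputs at least $2^i$ vertices. The last of them is $w$, and the others are clique vertices of index less than $i$.

\medskip
The neighbors of $w$ in $H$ all lie in the clique, so a call starting at $w$ stops at once. For $i=0$, take $x=w$.

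For $i>0$, take $x=s_{i-1}$. By induction, applied to $H-N[u_i]$, step~1 can output at least $2^{i-1}$ vertices and end at $q_{i-1}$. In step~2, choose the extension $s_{i-1}q_{i-1}a_i$. The new call starts at $s_{i-1}$, and its first step takes place in $H-N[u_i]-q_{i-1}$. By induction, that step can output at least $2^{i-1}$ further vertices and end at $r_{i-1}$. Choosing the extension $wr_{i-1}b_i$ now ends the run at $w$.

This proves the claim. The theorem is the case $i=m$, with starting vertex $s_m$.
\end{proof}

\section{Lower bound}\label{sec:lower}

In this section we bound the length of every sequence of shifts from below.

\begin{thm}\label{thm:lower}
Let $k\ge14$ and $k\equiv2\pmod4$. For every integer $R\ge3$, there are a graph $G$ and an induced $k$-vertex path $P$ in $G$ with $f(G,P)=O(R^2)$ and $\sh(G,P)\ge2^{R-3}$.
\end{thm}

We grow $G$ by repeatedly adding vertices, keeping $P$ fixed. A \emph{state} is a path to which $P$ can be shifted in the current graph. Wherever the moving path gets stuck, the new vertices let it continue, at the price of destroying a component of free vertices. Pairing components of equal rank, as in a binary counter, keeps the number of free vertices small for exponentially many rounds.

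\subsection{Dead ends}

\begin{defn}[Dead end]
A \emph{dead end} consists of a state $P^-=p_0\ldots p_{k-1}$, a nonempty independent set $M$, a set $F$, and a vertex $t\in F$ with the following properties, where $P^m=p_1\ldots p_{k-1}m$ for $m\in M$.
\begin{enumerate}[label=(D\arabic*)]
\item The options of $P^-$ are $t$, at $p_0$, and the vertices of $M$, at $p_{k-1}$. Moreover, $F(P^-)=F\setminus\{t\}$.
\item The only option of $P^m$ is $p_0$, and $F(P^m)=F$.
\item No state other than $P^-$ and the paths $P^m$ contains $p_1\ldots p_{k-1}$ or a path $p_2\ldots p_{k-1}m$.
\end{enumerate}
We call $P^-$ and the paths $P^m$ the \emph{states of the dead end}.
\end{defn}

For a given dead end, \emph{components} and \emph{isolated vertices} are those of $G[F]$, and the \emph{last component} is the one containing $t$. Each dead end will come with a maximal independent set of $G[F]$, whose vertices are called \emph{marked}.

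A dead end is \emph{regular} if $G[F]$ has no induced $7$-vertex path and the last component has one of two forms.
\begin{itemize}
\item \emph{Plain}: an induced path $t_1\ldots t_\ell$ with $t_\ell=t$ and $2\le \ell\le6$, where $t_1$ may be replaced by several leaves adjacent to $t_2$.
\item \emph{Joined}: an induced path $t_0\ldots t_\ell$ with $t_\ell=t$, together with a nonempty set $W$ that has no neighbors in $\{t_1,\ldots,t_\ell\}$. Either $\ell=2$, the set $W$ is independent, and $t_0$ is adjacent to all of $W$; or $\ell=3$, the vertex $t_0$ is unmarked, and its neighbors in $W$ are exactly the unmarked vertices of $W$.
\end{itemize}
A family of regular dead ends is \emph{complete} if no two members share a state and every avoidable state is a path $P^m$ of some member.

\subsection{Opening a dead end}

Fix a regular dead end $D$ and put $U=\{p_0,\ldots,p_{k-1}\}\cup M\cup F$. A \emph{target of the first kind} is a nonempty set of isolated vertices. A \emph{target of the second kind} is the set of all unmarked vertices of one or two nontrivial components other than the last one. Choose targets $A,B$ of the same kind, and possibly a target $C$ of the second kind, so that no component meets two of them. We \emph{open} $D$ as follows.

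\begin{enumerate}
\item Put $z_i=p_i$ for $0\le i<k$, let $z_k$ stand for any vertex of $M$, and add a vertex $z_{k+1}$ adjacent to $z_0$ and to all of $M$. Each choice of $z_k$ gives an induced cycle $z_0\ldots z_{k+1}$. Indices are taken modulo $k+2$.
\item For each $j\in\{0,4,\ldots,k-2\}$, add the following \emph{connectors of index $j$}:
\begin{itemize}
\item a vertex $a_j$ adjacent to $z_{j-1}$, $z_j$, and all of its target $A$;
\item a vertex $b_j$ adjacent to $z_j$, $z_{j+1}$, and all of its target $B$;
\item if $C$ was chosen, vertices $c_j^1,\ldots,c_j^{24}$ adjacent to $z_j$ and all of their target $C$.
\end{itemize}
Two connectors are adjacent exactly when their indices differ. Connectors of nonzero index are also adjacent to $t$.
\item Replace each connector other than $a_0$, $b_{k-2}$, and the vertices $c_0^h,c_{k-2}^h$ by $|M|$ pairwise nonadjacent copies, one for each $m\in M$. Make the copy for $m$ adjacent also to all of $M\setminus\{m\}$.
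\item Make every new vertex adjacent to every old vertex outside $U$.
\end{enumerate}

A \emph{rotation} is a $k$-vertex subpath of one of the cycles from step~1. When a rotation contains $m\in M$, the name of a copied connector refers to its copy for $m$. Reading the cycle backwards exchanges the roles of $a_j,A$ and $b_j,B$. Up to this exchange there are two types of rotations, where $4\mid j$.
\begin{itemize}
\item A \emph{joining} rotation misses $z_j,z_{j+1}$. Its \emph{entrance} is $a_j$. Put $y_i=z_{j+i}$.
\item A \emph{plain} rotation misses $z_{j+1},z_{j+2}$. Its \emph{entrances} are $b_j$ and the vertices $c_j^h$. Put $y_i=z_{j+1+i}$.
\end{itemize}
We write formulas for this direction only, but the arguments cover both. The rotations that miss $z_1,z_2$ have $t$ as a further entrance. Their mirror image is $P^-$, where $t$ leads to an old state and is not counted as an entrance. The two rotations that miss $z_k$ are plain and their entrances are not copied. For these two, $y_1$ stands for the whole set $M$.

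Each entrance $w_1$ begins one or more \emph{routes} $w_1\ldots w_d$, defined as follows.
\begin{enumerate}[(i)]
\item A connector with a target of the first kind is followed by any vertex of that target.
\item A connector with a target of the second kind is followed by any vertex $v$ of that target, and then by any marked neighbor of $v$.
\item From $t$, the route is $t_\ell\ldots t_1$ if the last component is plain. If it is joined, the route is $t_\ell\ldots t_0$, continued into $W$ as in (i) for $\ell=2$ and as in (ii) for $\ell=3$.
\end{enumerate}
Thus $2\le d\le6$. The route \emph{attacks} the components that meet the target or, in case (iii), the last component. Given $w_1\ldots w_{d-1}$, the possible choices of $w_d$ form an independent set $M'$, and all neighbors of $M'$ in $F$ lie in $N[\{w_1,\ldots,w_{d-1}\}]$.

An \emph{exit} is a sequence of paths $Q_0,\ldots,Q_d$, where $Q_0$ is a rotation, $w_1\ldots w_d$ is a route from one of its entrances, and $Q_i$ is the shift of $Q_{i-1}$ towards $w_i$. The exit is joining or plain according to the type of $Q_0$. For $i\ge1$, the endpoints of $Q_i$ are $w_i$ and $y_{i+2}$.

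\begin{lem}\label{lem:visible}
For every exit and $0\le i\le d$, the set $F(Q_i)$ consists of:
\begin{itemize}
\item the vertices of $F\setminus N[\{w_1,\ldots,w_i\}]$, where $t$ is omitted unless the exit is joining and $j=0$;
\item the vertices $y_1,\ldots,y_i$;
\item if the exit is joining, $b_j$ and the vertices $c_j^h$.
\end{itemize}
The options of $Q_0$ are its missing cycle vertices, its entrances, and $t$ if $Q_0=P^-$. For $i\ge1$, the options of $Q_i$ are $y_{i+1}$ and the vertices that follow $w_1\ldots w_i$ on some route.
\end{lem}

\begin{proof}
The listed vertices are free, or options, by construction. We check that no other vertex is visible.

\emph{Old vertices outside $U$.} By (D1) and (D2), such a vertex has a neighbor on each of
\begin{equation}\label{eq:short}
p_0\ldots p_{k-2},\qquad p_1\ldots p_{k-1},\qquad p_2\ldots p_{k-1}m\quad(m\in M).
\end{equation}
Any other $(k-1)$-vertex subpath of $Q_i$ contains $z_{k+1}$ or a connector, and step~4 applies.

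\emph{Connectors of index $j'\ne j$.} They are adjacent to $z_{j'}$ and $w_1$. The vertex $z_{j'}$ is internal in $Q_0$, both vertices lie on $Q_1$, and $w_1$ is internal in $Q_i$ for $i\ge2$. If $j\ne0$, the same argument with $j'=0$ applies to $t$.

\emph{Connectors of index $j$.} In a plain exit they are all adjacent to $z_j$, which is internal for $i\ge1$. So is $t$ if $j=0$. On $Q_0$, every copy of $a_j$ has two neighbors, as does every copy of $b_j$ made for a vertex of $M$ outside $Q_0$.

In a joining exit, $Q_0$ contains some $m\in M$, and we must exclude the copies made for other vertices of $M$. Such copies of $a_j$ are adjacent to $m$ and to $z_{j-1}$, which is internal for $i\ge1$. Such copies of $b_j$ are adjacent to $m$. Here $m=y_h$ with $h\equiv2\pmod4$. If $h=2$, the connector in question is $b_{k-2}$ or, in the other direction, $a_0$, and it has no copies. If $h\ge6$, then $m$ stays internal because $d\le3$.

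\emph{Vertices of $M\setminus\{m\}$, when $Q_0$ contains $m$.} They are adjacent to $z_{k-1}$ and $z_{k+1}$. One of these two is internal in $Q_0$ and hence lies on $Q_1$. If $w_1$ is a copy, they are also adjacent to $w_1$, which suffices as before. Otherwise, $w_1$ is attached to $Q_0$ within distance two of $m$, so one of $z_{k-1},z_{k+1}$ stays internal throughout.

\emph{The remaining vertices.} The missing cycle vertex other than $y_1$ has an internal neighbor for $i\ge1$. The only possible neighbors on $Q_i$ of a vertex of $F\setminus\{t\}$ are $w_1,\ldots,w_i$. The routes were defined so that such a vertex outside $Q_i$ is adjacent to $w_i$ alone exactly when it continues a route.
\end{proof}

Each exit therefore ends in data $D'$ satisfying (D1) and (D2), namely the state $Q_{d-1}$, the sets $M'$ and $F'=F(Q_d)$, and the vertex $t'=y_d$. By Lemma~\ref{lem:visible}, $F'$ arises from $F$ as follows.
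\begin{enumerate}[label=(F\arabic*)]
\item The attacked components are deleted, except for some marked vertices, which become isolated. If the target consists of the unmarked vertices of two components, all marked vertices of the component that the route does not enter survive.
\item The vertex $t$ is deleted, unless the exit is joining and $j=0$.
\item The vertices $y_1,\ldots,y_d$ are added. In a plain exit they form the new last component. In a joining exit, $y_0:=b_j$ is added too and links them to the components meeting $B$, while the vertices $c_j^h$ are added to the components meeting $C$.
\end{enumerate}
Among the added vertices we mark the $y_i$ with even $i$ in a plain exit, and $y_d$, $y_{d-2}$, and all $c_j^h$ in a joining exit. In a joining exit with $d=2$ we unmark $B$. We also mark every isolated vertex. The marked vertices then form a maximal independent set of $G[F']$.

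\begin{lem}\label{lem:open}
Suppose that $D$ belongs to a complete family and is opened.
\begin{enumerate}[(a)]
\item Every new state belongs to an exit, and its shifts are new states or states of $D$.
\item New states and states of $D$ have at most $|F|+|M|+31$ free vertices. All other states keep their free vertices and options.
\item Replacing $D$ by all the $D'$ gives a complete family.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ be an old induced $(k-1)$-vertex path on which some new vertex has no neighbor. Then $L$ lies in $U$ and, by regularity, not inside $F$. The only edge between $F$ and $U\setminus F$ is $tp_0$, and every new vertex is adjacent to $t$ or $p_0$. So $L$ avoids $F$ and is one of the paths~\eqref{eq:short}. It is not the first of these, on which every new vertex has a neighbor. By (D3), the only old states from which a new vertex is visible are those of $D$. These are rotations, so (a) and (b) follow from Lemma~\ref{lem:visible}.

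For $i<d$, the vertices $y_{i+1}$ and $w_{i+1}$ give an extension of $Q_i$, where for $i=0$ we take $w_1$ to be a connector. The free neighbors of $w_{i+1}$ lie in the attacked components. The free vertices of these components are adjacent neither to other free vertices nor to $y_{i+1}$. Hence $Q_i$ is not avoidable. In particular, the paths $P^m$ are no longer avoidable. By (b), other old states that were not avoidable remain so.

The other members of the family keep (D1) and (D2) by (b). They keep (D3) because an old $(k-1)$-vertex subpath of a new state is one of the paths~\eqref{eq:short}, and so already lies in a state of $D$.

Each path named in (D3) for $D'$ contains a new vertex as well as $w_1,\ldots,w_{d-1}$, and it determines the rotation $Q_0$. A state containing it is therefore the path $Q_{d-1}$ or $Q_d$ of an exit that begins in this way. This gives (D3), and also shows that distinct dead ends share no state.

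It remains to check regularity. By (F3) and the choice of marks, the new last component is plain or joined. Consider an induced path in $G[F']$ through $y_0$ or through a vertex $c_j^h$. On a side where it enters the target, it has at most two further vertices: one in the target, and one whose neighbors all lie in the target. At most one side runs along $y_1,\ldots,y_d$, where $d\le3$. So the path has at most six vertices. Every other induced path lies in $F$ or among $y_1,\ldots,y_d$, and has at most six vertices as well.
\end{proof}

\subsection{Choice of the targets}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $K=6R+203$. Start with a path on $k+3$ vertices together with $K$ isolated vertices, and let $P$ be any $k$-vertex subpath. The two ends of the long path give a complete family of two dead ends, in which we mark $t$ and the isolated vertices. These have \emph{depth} $0$, and opening a dead end of depth $g$ produces dead ends of depth $g+1$. We open, one at a time, all dead ends of depth less than $2^{R-3}$.

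Call the last component \emph{weak} if it is plain with $\ell=2$. Every other nontrivial component will have a positive \emph{rank}. If the last component is weak, we choose the targets by rule (R4) below. Otherwise we use the first applicable rule, never counting the last component.
\begin{enumerate}[label=(R\arabic*)]
\item If two components have the same rank $r\ge3$, their unmarked vertices form $A$ and $B$.
\item If four components have rank $2$, two of them supply $A$ and the other two supply $B$.
\item If three components have rank $1$, they supply $A$, $B$, and $C$.
\item Let $A$ and $B$ be disjoint sets of $q$ isolated vertices each. Here $q=82$ if there are more than $K$ isolated vertices, and $q=1$ otherwise.
\end{enumerate}
After a joining exit, the new last component gets rank $r+1$, $3$, $3$, or $1$ under (R1), (R2), (R3), or (R4), respectively, and under (R3) the component containing $C$ gets rank $2$. After a plain exit, the new last component gets rank $1$ unless it is weak. An old weak component that survives an exit intact gets rank $1$. If it only loses $t$, it falls apart into isolated vertices. All other ranks are kept.

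We follow a sequence of dead ends, each produced from the previous one, and argue by induction along it. Let $\nu_r$ be the number of components of rank $r$, let $\nu=\sum_r\nu_r$, and let $\iota$ be the number of isolated vertices.

\medskip\noindent\textbf{Claim 1.} All ranks are at most $R$, $\nu\le R+6$, $|M|\le82$, and every component has $O(R)$ vertices.

\smallskip
An exit increases $\sum_{r\ge3}2^r\nu_r$ by at most $8$. This sum is thus at most $2^R$, which bounds the ranks.

A plain exit does not increase $\nu$. A joining exit decreases $\nu$ under (R1)--(R3), and increases it by at most two under (R4). If (R4) is used and the last component is not weak, then $\nu\le2+3+(R-2)+1=R+4$. A weak last component occurs only at the start or after a plain exit under (R4). Hence $\nu\le R+4$ whenever (R4) is used, and $\nu\le R+6$ always.

A vertex has at most two marked neighbors when it is added unmarked or becomes unmarked. It gains more only when its component passes from rank $1$ to rank $2$, so it never has more than $26$. Now $M'$ is the set of marked neighbors of a vertex, a present or former target of the first kind, a single vertex, or an earlier set $M$. Thus $|M'|\le82$. It follows that weak components and components of rank at most $3$ have bounded size. Each further rank adds four vertices, which proves the claim.

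\medskip\noindent\textbf{Claim 2.} We always have $\iota\ge2$, so (R4) can always be carried out.

\smallskip
Put $\Lambda=\iota+\omega+2\nu_1+6\nu_2$, where $\omega=1$ if the last component is weak and $\omega=0$ otherwise. The last component never has rank $2$, so an exit with entrance $t$ does not decrease $\Lambda$. Consider an exit through a connector.
\begin{itemize}
\item Under (R1), no term of $\Lambda$ decreases.
\item Under (R2), $\nu_2$ drops by at most four. Each component of rank $2$ has at least $24$ marked vertices, so $\iota$ grows by at least $24$ by (F1).
\item Under (R3), either one component of rank $1$ is replaced by another, or $\nu_1$ drops by three and $\nu_2$ grows by one.
\item Under (R4) with $q=1$, either one isolated vertex is traded for a weak component, or two are traded for a component of rank $1$. An old weak component leaves an isolated vertex or gets rank~$1$.
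\end{itemize}
So $\Lambda$ can decrease only under (R4) with $q=82$, after which $\Lambda\ge\iota\ge K-164$. Initially $\Lambda>K$. Hence $\Lambda\ge K-164$ always, and $\iota\ge K-164-1-6(R+6)=2$.

\medskip\noindent\textbf{Claim 3.} The quantity $\Psi=|F|+|M|$ is always $O(R^2)$.

\smallskip
Discarding $M$ and adding $y_1,\ldots,y_d$ raises $\Psi$ by at most $d-1$, also when $y_1$ stands for $M$. In a plain exit, at least $d-1$ vertices of $F$ do not pass to $F'\cup M'$. These are $w_1,\ldots,w_{d-1}$ if $w_1=t$, and $t,w_2,\ldots,w_{d-1}$ otherwise. So a plain exit does not increase $\Psi$. A joining exit increases it by at most $2+25=27$.

Consider the exits taken since the last dead end with $\iota\le K$. At that dead end, $\Psi=O(R^2)$ by Claim~1. Let $s$ of these exits be joining exits under (R4) with $q=82$. Only the first exit can have $q=1$. By the changes in $\nu$ described in Claim~1, the total number of joining exits is at most $3s+O(R)$. Together they add at most $81s+O(R)$ to $\Psi$.

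Each of the $s$ exits produces a set $M$ of size $82$ and unmarks another set $X$ of size $82$. If the next exit has entrance $t$, it discards this set $M$ and lowers $\Psi$ by at least $81$. Otherwise, $X$ stays unmarked until its component is attacked. The attacking route then ends as in (ii), so all of $X$ leaves $F\cup M$. The estimates above counted at most one of these vertices, so we again save $81$.

By Claim~1, only $O(R^2)$ of the sets $X$ are still present at the end. The total change in $\Psi$ is therefore at most $81s+O(R)-81(s-O(R^2))=O(R^2)$, which proves the claim.

\medskip
Let $G$ be the final graph. By Claim~3 and Lemma~\ref{lem:open}(b), we have $f(G,P)=O(R^2)$. Give depth $0$ to the initial states, and depth $g+1$ to the states created by opening a dead end of depth $g$. By Lemma~\ref{lem:open}(a), a shift changes the depth by at most one. By Lemma~\ref{lem:open}(c), every avoidable state has depth $2^{R-3}$. Hence $\sh(G,P)\ge2^{R-3}$.
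\end{proof}

\section{Upper bound}\label{sec:upper}

We now prove the first assertion of Theorem~\ref{thm:main}, using Procedure~\ref{alg:greedy}.

\begin{thm}\label{thm:upper}
Procedure~\ref{alg:greedy} reaches an avoidable path after fewer than $e^{\pi\sqrt{2f(G,P)/3}}$ shifts, whichever extensions it chooses.
\end{thm}

\begin{algorithm}[ht]
\caption{\label{alg:greedy}$\textsc{GreedyShifting}(G,P)$}
\begin{algorithmic}[1]
\Require a graph $G$ and an induced path $P$ in $G$
\Ensure a sequence of shifts from $P$ to an avoidable path
\While{$P$ has an extension $xPy$ that no component of $G-N[P]$ closes}
\State $C\gets$ a largest component of $G-N[P]$ with a neighbor of $x$ or $y$, or $\emptyset$ if there is none
\State name $x$ and $y$ so that $x$ has no neighbor in $C$
\State replace $P$ by its shift towards $x$, and output it
\EndWhile
\end{algorithmic}
\end{algorithm}

For an induced path $Q$, put $\Phi(Q)=\sum_D n^{|D|}$, where $D$ ranges over the vertex sets of the components of $G-N[Q]$.

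\begin{lem}\label{lem:potential}
Every iteration of Procedure~\ref{alg:greedy} strictly increases $\Phi$.
\end{lem}

\begin{proof}
Let $P'$ be the shift of $P$ towards $x$. Then $N[P']\subseteq N[P]\cup N[x]$, and $y$ is free for $P'$ because $xPy$ is induced. Let $D_1,\ldots,D_r$ be the components of $G-N[P]$ larger than $C$. By the choice of $C$, none of them contains a neighbor of $x$. Thus $D_1,\ldots,D_r$ and $C\cup\{y\}$ are disjoint connected subsets of $F(P')$. Some of them may lie in a common component, but $n^{a+b}\ge n^a+n^b$ for $a,b\ge1$. Hence
\[
\Phi(P')\ge\sum_{i=1}^r n^{|D_i|}+n^{|C|+1}.
\]
There are fewer than $n$ other components of $G-N[P]$, and each contributes at most $n^{|C|}$ to $\Phi(P)$. So the right-hand side exceeds $\Phi(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $f=f(G,P)$. An iteration produces a free vertex, so we may assume that $f\ge1$. The value $\Phi(Q)$ depends only on the component sizes of $G-N[Q]$, which form a partition of an integer between $0$ and $f$. By Lemma~\ref{lem:potential}, no partition occurs twice. The number of shifts is thus less than $\sum_{j=0}^f p(j)$, where $p$ is the partition function.

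We finish with the classical estimate of this sum. For every $s>0$,
\[
\sum_{j=0}^f p(j)\le e^{sf}\prod_{i\ge1}\frac1{1-e^{-si}}
=\exp\Big(sf+\sum_{m\ge1}\frac1{m(e^{sm}-1)}\Big)
\le\exp\Big(sf+\frac{\pi^2}{6s}\Big).
\]
Taking $s=\pi/\sqrt{6f}$ gives the stated bound.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:upper} and from Theorem~\ref{thm:lower} with $R=\Theta(\sqrt f)$. Corollary~\ref{cor:main} follows because an iteration only requires computing the components of $G-N[P]$ and inspecting pairs of options.

\section{Pan-free graphs}\label{sec:pan}

Excluding a single induced subgraph reduces the bound to a linear one and strengthens the conclusion.

\begin{thm}\label{thm:pan}
Let $G$ be a graph of order $n>k$ with no induced $(k+2)$-pan. Then every induced $k$-vertex path in $G$ can be shifted to a strongly avoidable one by at most $n-k-1$ shifts.
\end{thm}

\begin{proof}
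We may assume that the given path has an extension. We maintain the following invariant: after $i\ge1$ shifts, the current path $Q$ has an option $w$ with a neighbor in a component $B$ of $G-N[Q]$ such that $|B|\ge i$. To establish it, shift towards one end of any extension. The other end becomes free, and the deleted endpoint serves as $w$.

Suppose that $B$ does not close some extension $xQy$. We may assume that $w$ and $y$ are adjacent to the same endpoint of $Q$. If neither $x$ nor $y$ has a neighbor in $B$, then $x\ne w$. Moreover, $x$ is not adjacent to $w$, since otherwise the cycle formed by $xQw$, together with a neighbor of $w$ in $B$, would induce a $(k+2)$-pan. In this case we replace $y$ by $w$.

We now have an extension in which exactly one end has a neighbor in $B$. Call this end $v$, and shift towards the other end. The connected set $B\cup\{v\}$ is free for the new path, and the deleted endpoint is an option adjacent to $v$. This restores the invariant.

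Since $B$ avoids $Q$ and $w$, we have $i\le n-k-1$. When the process stops, $B$ closes every extension.
\end{proof}

The theorem applies to claw-free graphs and to chordal graphs for every $k\ge2$, and to bipartite graphs for odd $k$. Its bound is optimal up to a factor of about two, since a central subpath of the $n$-vertex path needs $\lfloor(n-k)/2\rfloor$ shifts.

Gurvich et al.~\cite{GKMV} asked which graphs have strongly avoidable $k$-vertex paths for $k>1$. Theorem~\ref{thm:pan} gives a sufficient condition, and some condition is needed.

\begin{observation}\label{obs:ico}
The complement of the icosahedron has no strongly avoidable edge.
\end{observation}

\begin{proof}
Let $H$ be the icosahedron and let $uv$ be an edge of its complement $G$. The extensions $xuvy$ in $G$ correspond to the induced paths $uyxv$ in $H$, and the free vertices are the common neighbors of $u$ and $v$ in $H$.

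If $u$ and $v$ are at distance $3$ in $H$, there is an extension but no free vertex. Otherwise there are exactly two free vertices. They are adjacent in $H$, so each forms a component of $G-N[\{u,v\}]$. Let $c$ be either of them. Its neighborhood in $H$ induces a $5$-cycle through $u$ and $v$. The longer $u,v$-arc of this cycle gives an extension whose ends are not adjacent to $c$ in $G$.
\end{proof}

\section{Open problems}\label{sec:open}

Several questions remain.
\begin{enumerate}
\item Is $\sh(G,P)$ bounded by a polynomial in $n$, as asked in~\cite{GKMV}? By Theorem~\ref{thm:lower}, it is not bounded by a polynomial in $k$ and $f(G,P)$.
\item What is the smallest $k$ for which $2^{\Omega(\sqrt f)}$ shifts can be necessary? Our construction shows that it is at most $14$.
\item Is there, for every $k\ge3$, a graph that contains an induced $k$-vertex path but no strongly avoidable one? Observation~\ref{obs:ico} gives such a graph for $k=2$.
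\end{enumerate}

\end{document}
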